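# Polynomial growth of the derivative on the 3-torus: a short proof and the optimal smoothness of the conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Frączek's classification of ergodic area-preserving diffeomorphisms $f$ of $\mathbb T^3$ for which $n^{-\tau}Df^n$ converges uniformly to a non-zero $C^1$-function. The exponent $\tau>0$ equals $1$ or $2$, and an explicit diffeomorphism, at least as smooth as the limit function, conjugates $f$ to a 2-step skew product. The original statement asserts a $C^2$-conjugacy when $f$ is $C^2$. We show that our conjugacy is $C^2$ whenever any $C^2$-conjugacy exists, and we give a counterexample in which none exists.

## 1. Introduction

Let $f$ be a measure-preserving diffeomorphism of a compact manifold. How much of its dynamics can be read from the sequence $\{Df^n\}$? On tori, both ends of the scale are understood. If $f$ is homotopic to the identity, has an ergodic rotation vector, and $\{Df^n\}$ is bounded, then $f$ is topologically conjugate to a rotation [8]. If $f$ is Anosov, it is topologically conjugate to an automorphism [9].

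Polynomial growth was studied by Frączek, on $\mathbb T^2$ in [5] and on general surfaces in [7]. In both cases it forces a skew product structure. In dimension three the models are the *2-step skew products*

$$(x_1,x_2,x_3)\longmapsto\big(x_1+\alpha,\ \varepsilon x_2+\beta(x_1),\ x_3+\gamma(x_1,x_2)\big),\qquad \varepsilon=\pm1. \tag{1}$$

The main theorem of [6] is the following. (All references to [6] are to its arXiv text.)

**Statement A** ([6, Theorem 7]). *Let $f$ be an ergodic area-preserving $C^2$-diffeomorphism of $\mathbb T^3$ such that, for some $\tau>0$, the sequence $n^{-\tau}Df^n$ converges uniformly to a non-zero $C^1$-function $g$. Then $\tau\in\{1,2\}$, and $f$ is $C^2$-conjugate to a map (1) with $\varepsilon=\det Df$.*

Our aim is a short proof of this classification. One point has to be corrected: **the $C^2$-smoothness of the conjugacy is false in general, so Statement A cannot be proved as printed.** In [6, Appendix A], the flow of the Hamiltonian vector field of a $C^2$-function is taken to be $C^2$. That field is only $C^1$, and we show that the derivative can really be lost.

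Under the hypotheses of Statement A we prove the following.

* The exponent $\tau$ is $1$ or $2$, and an explicit area-preserving $C^1$-diffeomorphism $\Theta$ conjugates $f$ to a map (1) with $\varepsilon=\det Df$. If $g$ is $C^2$, then so is $\Theta$.
* If any $C^2$-conjugacy to a map (1) exists, then $\Theta$ is one. So the construction gives the conclusion of Statement A for every $f$ for which that conclusion is true.
* There is an $f$ for which no $C^2$-conjugacy exists.

The argument in [6] classifies pairs of nilpotent matrices and then splits into cases according to the rank of a lattice and the rationality of a slope. It uses results on random diffeomorphisms, a special flow representation and two appendices. Our proof consists of three short lemmas and needs none of this. It rests on three observations.

1. The translations commuting with $f$ form a *closed* group, so a single direction fixed by $Df$ makes $f$ a circle extension of a map of $\mathbb T^2$.
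2. The action of $f^2$ on homology is unipotent. This gives both $\tau\in\{1,2\}$ and the rationality of $\int g$, so irrational slopes never arise.
3. Poincaré recurrence makes the relevant Hamiltonian flow periodic, and the missing coordinate is then an average along this flow.

Several ingredients come from [6], and we reprove them. These are the identities (2) below (Lemma 4 there), the integration of $Df^n$ over the torus (Lemma 10 there, for constant $g$), and the use of a primitive of a row of $g$ and of its Hamiltonian flow. Linearizing a compact group action by averaging is classical [3]. The counterexample uses the Anosov–Katok method [1] in the Baire category form of Fathi and Herman [4]. A similar loss of transverse smoothness in action-angle coordinates appears in [2].

Section 2 contains the complete proof of the classification. Section 3 and Appendix A concern only the optimality of the smoothness.

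## 2. Area-preserving diffeomorphisms of the 3-torus

In this section we prove the classification. We write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. As in [6], *area-preserving* means preserving Lebesgue measure, so that $\det Df$ is a constant $\varepsilon=\pm1$. The *linear part* of a $C^1$-map $\phi$ between tori is the integer matrix $A$ such that its lifts satisfy $\phi(x+m)=\phi(x)+Am$ for integer vectors $m$. It equals $\int D\phi$ and is multiplicative under composition. We use two standard facts.

**(E)** If $f$ is an ergodic area-preserving homeomorphism of a torus, then the forward orbit of almost every point accumulates everywhere. In particular, a continuous real function $a$ with $a\circ f=\pm a$ is constant, because $|a|$ is constant and the torus is connected.

**(C)** A $C^r$-map $\mathbb T^2\to\mathbb T^2$, $r\ge1$, with Jacobian $1$ and linear part $I$ is an area-preserving $C^r$-diffeomorphism, because it is a covering of degree one.

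**Definition 1.** A $C^1$-diffeomorphism $f$ of $\mathbb T^3$ has *$\tau$-polynomial uniform growth of the derivative*, where $\tau>0$, if $n^{-\tau}Df^n$ converges uniformly to a function $g\not\equiv0$.

**Example 1.** Let $1,v_1,v_2$ be rationally independent. The map $(x_1+v_1,\,x_2+v_2,\,x_3+x_1)$ has $\tau=1$, and it is ergodic. Indeed, the Fourier coefficients of an invariant $L^2$-function at $(k_1,k_2,k_3)$ and $(k_1+k_3,k_2,k_3)$ have equal moduli, so they vanish for $k_3\ne0$. The function then depends only on $(x_1,x_2)$ and is invariant under an ergodic rotation.

**Example 2.** For irrational $\alpha$, the map $(x_1+\alpha,\,x_2+x_1,\,x_3+x_2)$ is ergodic by the same argument, and has $\tau=2$.

**Theorem 1.** *Let $f$ be an ergodic area-preserving $C^1$-diffeomorphism of $\mathbb T^3$ with $\tau$-polynomial uniform growth of the derivative. Assume that the limit $g$ is of class $C^r$, where $1\le r\le\infty$. Then $\tau\in\{1,2\}$, and there is an area-preserving $C^r$-diffeomorphism $\Theta$ such that $\Theta\circ f\circ\Theta^{-1}$ has the form (1) with $\varepsilon=\det Df$.*

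The proof takes three lemmas. By a *linear change of coordinates* we mean conjugation by some $B\in SL_3(\mathbb Z)$. This replaces $g(x)$ by $Bg(B^{-1}x)B^{-1}$ and preserves the hypotheses. We write points of $\mathbb T^3$ as $(p,z)\in\mathbb T^2\times\mathbb T$.

**Lemma 2.** *For all $x,y\in\mathbb T^3$,*

$$g(fx)\,Df(x)=g(x),\qquad Df(y)\,g(x)=g(x). \tag{2}$$

*After a linear change of coordinates,*

$$f(p,z)=\big(h(p),\,z+c(p)\big), \tag{3}$$

*where $c:\mathbb T^2\to\mathbb T$ is $C^1$ and $h$ is an ergodic $C^1$-diffeomorphism of $\mathbb T^2$ with $\det Dh=\varepsilon$.*

**Proof.** By the chain rule,

$$Df^n(fx)\,Df(x)=Df^{n+1}(x)=Df(f^nx)\,Df^n(x).$$

Divide by $n^\tau$. Letting $n\to\infty$ gives the first identity. For almost every $x$ and every $y$, (E) allows us to let $n\to\infty$ with $f^nx\to y$. This gives the second identity for almost every $x$, hence for all $x$ by continuity.

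Let $w$ be a non-zero column of some $g(x)$. Then $Df\,w\equiv w$, so $f$ commutes with the translations by $tw$, $t\in\mathbb R$. It therefore commutes with all translations in the closure of this group. The closure is a subtorus of positive dimension, so it contains a circle $\{tm:t\in\mathbb R\}$ with $m\in\mathbb Z^3$ primitive. A linear change of coordinates makes $m=e_3$, which gives (3). Finally, $\det Dh=\det Df$, and $h$ is ergodic because it is a factor of $f$. $\Box$

**Lemma 3.** *We have $\tau\in\{1,2\}$. After a further linear change of the coordinates $p$, there are $\alpha\in\mathbb T$ and a $C^{r+1}$-map $\xi:\mathbb T^2\to\mathbb T$ with linear part $(1,0)$ such that*

$$\xi\circ h=\xi+\alpha. \tag{4}$$

*Moreover, $(D\xi,0)$ is a linear combination of the rows of $g$.*

**Proof.** By (3), $g$ does not depend on $z$ and its third column vanishes. Choose a row $(\omega(p),0)$ of $g$ that is not identically zero, and put $\ell=\int\omega$. On $\mathbb R^2$, $\omega$ is a uniform limit of derivatives of functions. Hence $\omega=D\xi$ for a $C^{r+1}$-function $\xi:\mathbb R^2\to\mathbb R$, and $\xi(p)-\ell p$ is $\mathbb Z^2$-periodic. Lift $h$ to $\mathbb R^2$. By the first identity in (2), $\xi\circ h-\xi$ is a constant.

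If $\ell=0$, then $\xi$ is a real function on $\mathbb T^2$, and integration shows that this constant is $0$. By (E), $\xi$ is then constant, contrary to $\omega\not\equiv0$. So $\ell\neq0$.

Let $A$ and $A'$ be the linear parts of $f$ and $h$. Integrating $n^{-\tau}Df^n\to g$ gives

$$n^{-\tau}A^n\to L:=\int g,\qquad\text{where}\quad A=\begin{bmatrix}A'&0\\ *&1\end{bmatrix}.$$

In particular $LA=L$. As $(\ell,0)$ is a row of $L$, we get $L\ne0$ and $\ell A'=\ell$. Since $\det A'=\pm1$, the eigenvalues of $A$ are $1,1,\pm1$. Thus $N=A^2-I$ is a nilpotent integer matrix, and

$$(2n)^{-\tau}\Big(I+nN+\binom n2N^2\Big)=(2n)^{-\tau}A^{2n}\to L\neq0 .$$

As $\tau>0$, either $\tau=2$ and $L=N^2/8$, or $\tau=1$ and $L=N/2$.

In both cases $\ell$ is rational. Multiply $\xi$ by a constant so that $\ell$ becomes a primitive integer vector. Then change the coordinates $p$ by a matrix in $SL_2(\mathbb Z)$ with first row $\ell$. Now $\ell=(1,0)$, and $\xi$ descends to the required map. $\Box$

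Let $X=(-\xi_{x_2},\xi_{x_1})$ be the Hamiltonian vector field of $\xi$. It is $C^r$ and divergence-free, and it satisfies $D\xi\,X=0$ and $\int X=(0,1)$. Its flow $\varphi^t$ is therefore $C^r$ in $(t,p)$ and preserves both area and $\xi$.

For every vector $w$ we have $D\xi\,w=\det(w,X)$. Differentiating (4), we obtain

$$\det(Dh\,w,\,X\circ h)=\det(w,X)=\varepsilon\det(Dh\,w,\,Dh\,X).$$

Consequently

$$Dh\,X=\varepsilon\,X\circ h,\qquad h\circ\varphi^t=\varphi^{\varepsilon t}\circ h. \tag{5}$$

**Lemma 4.** *There is a $C^r$-map $u:\mathbb T^2\to\mathbb T$ with linear part $(0,1)$ such that $Du\,X=1$.*

**Proof.** The open set $\{X\ne0\}$ is non-empty. By (E) and Poincaré recurrence, it contains a point $p_0$ that has a dense $h$-orbit and is recurrent for $\varphi^1$. By the implicit function theorem, $p_0$ has a neighbourhood $U$ such that

$$U\cap\{\xi=\xi(p_0)\}\subset\{\varphi^tp_0:|t|<1\}.$$

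Some $\varphi^np_0$ with $n\ge1$ lies in the set on the left. Hence $\varphi^\rho p_0=p_0$ for some $\rho>0$. The set of fixed points of $\varphi^\rho$ is closed, contains $p_0$, and is $h$-invariant by (5). So $\varphi^\rho$ is the identity of $\mathbb T^2$.

Lift the flow to $\mathbb R^2$. The vector $\varphi^\rho p-p$ has integer entries and is continuous in $p$, so it is constant. It therefore equals its mean over $\mathbb T^2$. Since the flow preserves area,

$$\varphi^\rho p-p=\int_0^\rho\!\!\int_{\mathbb T^2}X(\varphi^tp')\,dp'\,dt=(0,\rho).$$

Now average the second coordinate along the flow:

$$u(p)=\frac1\rho\int_0^\rho(\varphi^tp)_2\,dt. \tag{6}$$

Then $u$ is $C^r$, we have $u(p+m)=u(p)+m_2$ for $m\in\mathbb Z^2$, and

$$Du(p)X(p)=\frac{d}{ds}\Big|_{s=0}\ \frac1\rho\int_s^{s+\rho}(\varphi^tp)_2\,dt=\frac{(\varphi^\rho p-p)_2}{\rho}=1.\qquad\Box$$

**Proof of Theorem 1.** The claim about $\tau$ is in Lemma 3. The map $\Phi=(\xi,u)$ has linear part $I$ and Jacobian $Du\,X=1$. By (C), it is an area-preserving $C^r$-diffeomorphism of $\mathbb T^2$.

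By (4), the first coordinate of $\Phi\circ h\circ\Phi^{-1}$ is $x_1+\alpha$. Its Jacobian is $\varepsilon$, so its second coordinate has $x_2$-derivative $\varepsilon$, and hence equals $\varepsilon x_2+\beta(x_1)$. By (3), the map

$$\Theta(p,z)=\big(\xi(p),\,u(p),\,z\big) \tag{7}$$

conjugates $f$ to (1), with $\gamma=c\circ\Phi^{-1}$. $\Box$

**Remark.** If $g$ is constant, then $X=(0,1)$ and $\Theta$ is a translation. The linear changes of coordinates alone then bring $f$ to the form (1), which recovers [6, Lemma 9].

## 3. Smoothness of the conjugacy

In this section $r$ is finite. The first and third coordinates of (7) are always $C^{r+1}$. We show that the second is $C^{r+1}$ whenever a $C^{r+1}$-conjugacy exists at all, and that one need not exist. The case $r=1$ is that of Statement A.

**Theorem 5.** *(a) Let $f$ be as in Theorem 1. If $f$ is $C^{r+1}$-conjugate to some 2-step skew product, then (7) is a $C^{r+1}$-diffeomorphism.*

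*(b) There is an ergodic area-preserving $C^{r+1}$-diffeomorphism $f$ of $\mathbb T^3$ such that $n^{-1}Df^n$ converges uniformly to a non-zero $C^r$-function, but $f$ is not $C^{r+1}$-conjugate to any 2-step skew product.*

Both parts rest on the following lemma.

**Lemma 6.** *Let $f$ satisfy the hypotheses of Theorem 1 and have the form (3), and let $\xi$ be any map with the properties in Lemma 3. If $f$ is $C^{r+1}$-conjugate to a 2-step skew product, then $(t,p)\mapsto\varphi^tp$ is $C^{r+1}$.*

**Proof.** Let $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ be a $C^{r+1}$-diffeomorphism such that $\Psi\circ f\circ\Psi^{-1}$ has the form (1), with data $\alpha',\varepsilon',\beta',\gamma'$. The $C^{r+1}$-flow $\zeta^t=\Psi^{-1}(\Psi+te_3)$ commutes with $f$. Its generator $Z$ therefore satisfies $Df^nZ=Z\circ f^n$. The right side is bounded, so $gZ=0$, and hence $(D\xi,0)Z=0$.

By Lemma 4, $X$ vanishes nowhere, so it spans $\ker D\xi$. Thus $Z=(aX,Z_3)$ with $a:\mathbb T^3\to\mathbb R$ continuous. From $Df\,Z=Z\circ f$ and (5) we get $a\circ f=\varepsilon a$, so $a$ is constant by (E). If $a\ne0$, then $\varphi^{at}p$ is the projection of $\zeta^t(p,0)$ to $\mathbb T^2$, and we are done.

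Suppose that $a=0$. Since $D\Psi\,Z=e_3$, the maps $\Psi_1,\Psi_2$ depend only on $p$. Their derivatives are linearly independent, so the functions $b_j=D\Psi_j\,X$, $j=1,2$, do not both vanish. Differentiate

$$\Psi_1\circ h=\Psi_1+\alpha',\qquad\Psi_2\circ h=\varepsilon'\Psi_2+\beta'\circ\Psi_1$$

along $X$. By (5),

$$\varepsilon\, b_1\circ h=b_1,\qquad \varepsilon\, b_2\circ h=\varepsilon'b_2+(D\beta'\circ\Psi_1)\,b_1 .$$

Let $j$ be the first index with $b_j\not\equiv0$. Then $b_j\circ h=\pm b_j$, so $b_j$ is a constant $b\ne0$ by (E). The $C^{r+1}$-map $\Lambda=(\xi,\Psi_j)$ has Jacobian $b$ and satisfies $\Lambda(\varphi^tp)=\Lambda(p)+(0,bt)$. Inverting $\Lambda$ locally proves the lemma. $\Box$

**Proof of Theorem 5.** Part (a) follows from Lemma 6, formula (6) and (C).

For (b), take $\Phi$, $v$ and $h$ from Theorem 7 in Appendix A. Put $\xi=\Phi_1$ and

$$f(p,z)=\big(h(p),\,z+\xi(p)\big).$$

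This is an area-preserving $C^{r+1}$-diffeomorphism. It is ergodic, since the area-preserving map $\Phi\times\mathrm{Id}$ conjugates it to Example 1. As $\xi\circ h=\xi+v_1$, we have

$$f^n(p,z)=\Big(\Phi^{-1}\big(\Phi(p)+nv\big),\ z+n\,\xi(p)+\binom n2v_1\Big).$$

The derivative of the first component is bounded uniformly in $n$. Hence $n^{-1}Df^n$ converges uniformly to the matrix with rows $0$, $0$ and $(D\xi,0)$. This limit is non-zero and of class $C^r$, and $\xi$ has the properties in Lemma 3.

Since $\det D\Phi=1$, we have $D\Phi\,X=(0,1)$. Together with $\Phi(s,0)=(s,0)$, this gives

$$\Phi^{-1}(s,t)=\varphi^t(s,0).$$

If $f$ were $C^{r+1}$-conjugate to a 2-step skew product, Lemma 6 would make $\Phi^{-1}$, and hence $\Phi$, of class $C^{r+1}$. This contradicts Theorem 7. $\Box$

## Appendix A

For $v\in\mathbb T^2$, let $R_v$ denote the translation by $v$.

**Theorem 7.** *Let $1\le r<\infty$. There are $v\in\mathbb T^2$, with $1,v_1,v_2$ rationally independent, and a $C^r$-diffeomorphism $\Phi=(\Phi_1,\Phi_2)$ of $\mathbb T^2$ such that:*

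*(i) $\Phi$ has Jacobian $1$ and linear part $I$, and fixes every point of $\mathbb T\times\{0\}$;*

*(ii) $\Phi_1$ and $h=\Phi^{-1}\circ R_v\circ\Phi$ are of class $C^{r+1}$;*

*(iii) $\Phi$ is not of class $C^{r+1}$.*

**Proof.** Let $\mathcal D$ be the group of $C^\infty$-diffeomorphisms satisfying (i).

*Step 1: a perturbation.* Fix an integer $q\ge1$ and let

$$K(x)=\sin(2\pi qx_1)\sin^2(2\pi qx_2).$$

Write the time-$t$ map of the field $(-K_{x_2},K_{x_1})$ on $\mathbb R^2$ as $\mathrm{Id}+t\,(P_t,Q_t)$. The functions $P_t(x),Q_t(x)$ are smooth in $(t,x)$ and $q^{-1}\mathbb Z^2$-periodic in $x$. They vanish for $x_2=0$, and $Q_0=K_{x_1}$.

For $M\in\mathbb N$, take $t=M^{-r-1/2}$ and conjugate this map by $(x_1,x_2)\mapsto(Mx_1,x_2)$. The result is $\phi_M=\mathrm{Id}+(F_M,G_M)$, where

$$F_M(x)=\frac tM\,P_t(Mx_1,x_2),\qquad G_M(x)=t\,Q_t(Mx_1,x_2).$$

It defines an element of $\mathcal D$ that commutes with $R_v$ for all $v\in q^{-1}\mathbb Z^2$. Each differentiation contributes at most a factor $M$, so

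$$\|F_M\|_{C^{r+1}}+\|G_M\|_{C^r}=O(M^{-1/2}),\qquad \|\partial_{x_1}^{r+1}G_M\|_{\sup}=M^{1/2}\,\|\partial_{x_1}^{r+1}Q_t\|_{\sup}\to\infty. \tag{8}$$

The last limit holds because $\partial_{x_1}^{r+1}Q_t\to\partial_{x_1}^{r+2}K\not\equiv0$ uniformly as $t\to0$.

*Step 2: Baire category.* For $\Phi\in\mathcal D$ and $v\in\mathbb T^2$, put

$$[\Phi,v]=\big(\Phi,\ \Phi_1,\ v,\ \Phi^{-1}\circ R_v\circ\Phi\big).$$

Let $\mathcal E$ be the closure of the set of these quadruples in the complete metric space

$$C^r(\mathbb T^2,\mathbb T^2)\times C^{r+1}(\mathbb T^2,\mathbb T)\times\mathbb T^2\times C^{r+1}(\mathbb T^2,\mathbb T^2).$$

Every $(\Phi,\xi,v,h)\in\mathcal E$ satisfies (i), $\xi=\Phi_1$ and $\Phi\circ h=R_v\circ\Phi$, since these conditions are closed. By (C), $\Phi$ is a $C^r$-diffeomorphism, and (ii) follows.

For $k\in\mathbb Z^2\setminus\{0\}$, let $U_k\subset\mathcal E$ be the open set where $k\cdot v\ne0$ in $\mathbb T$. For fixed $\Phi\in\mathcal D$, the quadruple $[\Phi,v]$ is continuous in $v$. Hence each $U_k$ is dense, and so is the set of quadruples $[\Phi,v]$ with $\Phi\in\mathcal D$ and $v$ rational.

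For $n\in\mathbb N$, let $V_n\subset\mathcal E$ be the set where some partial derivative of $\Phi$ of order $r$ is not $n$-Lipschitz. It is open, because uniform limits of $n$-Lipschitz functions are $n$-Lipschitz.

To see that $V_n$ is dense, take $\Phi\in\mathcal D$ and $v\in q^{-1}\mathbb Z^2$, and let $\phi_M$ be as in Step 1. Since $\phi_M$ commutes with $R_v$, the quadruples $[\phi_M\circ\Phi,v]$ and $[\Phi,v]$ have the same last two entries. Moreover,

$$\phi_M\circ\Phi=\Phi+(F_M\circ\Phi,\ G_M\circ\Phi),$$

and composition with the fixed smooth diffeomorphism $\Phi$ is a Banach space automorphism of each $C^j(\mathbb T^2,\mathbb R)$. By (8), $[\phi_M\circ\Phi,v]$ tends to $[\Phi,v]$ in $\mathcal E$ and lies in $V_n$ for large $M$. So $V_n$ is dense.

By Baire's theorem, some element of $\mathcal E$ lies in all the sets $U_k$ and $V_n$. For this element, $1,v_1,v_2$ are rationally independent and (iii) holds. $\Box$
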